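\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dra}{\mathrm{DRA}}
\newcommand{\commit}{\mathrm{Commit}}

\title{Credibility of the Deferred Revelation Auction\\ via Information Rents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreira and Weinberg proved that their two-round Deferred Revelation Auction is optimal, strategyproof, and computationally credible when values are MHR and the fine for concealing a bid is the winner's reserve price.

We give a simpler proof by bounding each buyer's utility from below. A single inequality holds in every execution, and integrating it shows that cheating cannot reduce a buyer's expected utility below their information rent. The proof builds no auxiliary auction and does not invoke Myerson's revenue theorem.

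The same argument, with a matching deviation, identifies the smallest constant fine for two or more i.i.d.\ buyers, also beyond MHR distributions.
\end{abstract}

\section{Introduction}

A seller has one item and talks to each of several buyers over a private channel. Akbarpour and Li~\cite{AL20} call an auction \emph{credible} if the seller cannot profit from cheating that no buyer can detect. They show that an optimal, strategyproof, credible auction needs an unbounded number of rounds.

Ferreira and Weinberg~\cite{FW20} bring this down to two rounds with cryptography. In their Deferred Revelation Auction (DRA), buyers commit to bids and then reveal them, and anyone who fails to reveal pays a fine to the winner. The seller can still plant fake bids and choose which to reveal after seeing the real ones, so one must prove that the fine deters this. This paper contains two results:
\begin{itemize}
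\item A simpler proof of their main theorem: for independent MHR values, a fine equal to the winner's reserve makes DRA optimal, strategyproof, and computationally credible (Theorem~\ref{thm:mhr}). As in the original, the distributions may be different and unbounded, channels are private, and only the seller knows the number of buyers.
\item As a by-product, the exact fine. For two or more i.i.d.\ buyers with strictly increasing virtual values, a constant fine gives credibility if and only if it bounds the inverse hazard rate above the reserve (Theorem~\ref{thm:exact}).
\end{itemize}

\subsection{Brief Technical Overview}

Revenue is welfare minus the buyers' utility. Consider a buyer with value $v$, utility $u$, winning indicator $x$, and inverse hazard rate $m$. To bound revenue by virtual welfare, it is enough that each buyer keeps their \emph{information rent}: $\E[u]\ge\E[m(v)x]$.

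Let $r$ be the buyer's reserve, and $\beta$ the price they would face if everything sent to them were revealed. Their price never exceeds $\beta$, and they cannot win with $v<\beta$ without collecting a fine. So in every execution,
\[
u\ \ge\ (v-\beta)^+ + r\,x\,I(v<\beta).
\]
By the tail formula for expectations, the first term has the same mean as $m(v)I(v\ge\beta)$. By MHR, $r\ge m(v)$ for a winner. Hence $\E[u]\ge\E[m(v)x]$, which is all we need.

\subsection{Related Work}

The proof in~\cite[Section 6]{FW20} divides executions according to whether some buyer's value exceeds that buyer's $\beta$. On the first part, it shows that this buyer is unique, constructs an auxiliary truthful auction, checks that this auction earns at least as much as the deviation, and applies Myerson's theorem to it. On the second part, it introduces an event for each possible winner and compares values with virtual values on that event. It then recombines the two revenue bounds.

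We keep two of their ingredients: the effective commitment $\beta$ (with the effective reveal $\gamma$), and the bound $m\le r$, which they write as $v\le\varphi(v)+r$. The two terms in our inequality are what remains of their two parts. We dispense with the division of executions, the uniqueness step, the auxiliary auction, and the appeal to Myerson's theorem. Our one lemma never mentions a second buyer.

The closest later work is by Ganesh and Zhang~\cite{GZ25}. On the way to matroid constraints, they recast the original proof as a single-agent problem and treat the fine as a discount to the winner. The idea of working one buyer at a time is therefore theirs, and we claim no priority for a per-buyer bound as such. What we offer is its direct derivation from the utility inequality above. Their development is in terms of payments and Myerson's theorem, and is set on a public ledger, where the seller cannot show different commitments to different buyers. (This comparison rests on their model and their description of the approach, not on a line-by-line study of their proof.) They also show that the fine cannot in general be lowered.

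Chitra, Ferreira, and Kulkarni~\cite{CFK24} study DRA with public broadcast and deduce the MHR case from~\cite{FW20}. Essaidi, Ferreira, and Weinberg~\cite{EFW22} handle all distributions with a different, ascending auction. Accounting by information rents goes back to Myerson~\cite{Mye81}, and Hartline and Roughgarden~\cite{HR08} use $m$ as a virtual value for utility in truthful mechanisms.

\subsection{Roadmap}

Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:dra} defines the auction and states the results. Section~\ref{sec:mhr} proves the main theorem. Section~\ref{sec:exact}, which that proof does not use, determines the exact fine.

\section{Preliminaries}\label{sec:prelim}

The model is that of~\cite{FW20}. We write $z^+=\max\{z,0\}$, and $I(\cdot)$ for an indicator.

\subsection{Auctions}

There are $n$ buyers with independent values $v_i\leftarrow D_i$. Each communicates only with the seller and observes only their own messages and outcome. Let $x_i\in\{0,1\}$ indicate that buyer $i$ gets the item, so $\sum_i x_i\le1$. The utility $u_i$ is $v_ix_i$ minus the buyer's net payment. The seller's revenue, net of fines, is therefore $R=\sum_i(v_ix_i-u_i)$.

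An auction is \emph{strategyproof} if truthful play is an ex-post Nash equilibrium when the seller is honest. It is \emph{optimal} if no incentive compatible, individually rational auction has higher expected revenue. A strategy of the seller is a \emph{safe deviation} if each buyer's messages and outcome are consistent with an honest execution against some number of opponents playing some strategies. Different buyers may have different explanations.

\subsection{Computational Assumptions and Basic Cryptography}

A commitment to a bid $b$ is $c=\commit(b,\rho)$ for a uniformly random pad $\rho$. It is \emph{revealed} by sending $(b,\rho)$, and is otherwise \emph{concealed}. The scheme is perfectly hiding, meaning that the distribution of $c$ does not depend on $b$.

The scheme is also computationally binding and non-malleable, which~\cite{FW20} model as follows. A commitment is \emph{tied} to $(b,\rho)$ if its creator produced it by computing $\commit(b,\rho)$, so it is tied to at most one pair. A deviation is \emph{reasonable} if the seller reveals commitments only to the pairs they are tied to.

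\begin{definition}
An auction is \emph{computationally credible} if, against truthful buyers, no safe, reasonable deviation has higher expected revenue than honest execution.
\end{definition}

\subsection{Virtual Values}

A value distribution $D_0$ has a CDF $F$ with a density $F'$ that is positive on an open interval $J\subseteq(0,\infty)$, bounded or not, and zero elsewhere. For $t\in J$, the \emph{inverse hazard rate} and the \emph{virtual value} are
\[
m(t)=\frac{1-F(t)}{F'(t)},\qquad \varphi(t)=t-m(t).
\]
Set $\varphi^{-1}(y)=\inf\{t\in J:\varphi(t)\ge y\}$, with $\inf\emptyset=\infty$. The \emph{reserve} is $r=r(D_0)=\varphi^{-1}(0)$. A subscript $i$ refers to $D_i$. For $v\leftarrow D_0$ and any $p\in[\inf J,\infty]$, the tail formula reads
\begin{equation}\label{eq:tail}
\E[(v-p)^+]=\int_p^\infty(1-F(t))\,dt=\E[m(v)\,I(v\ge p)].
\end{equation}

The distribution is \emph{MHR} if $m$ is non-increasing. Then $\varphi$ is strictly increasing, $r$ is finite, and
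\begin{equation}\label{eq:mhr}
m(t)\le r\qquad\text{for all $t\in J$ with $t>r$.}
\end{equation}
Indeed, $m(t)\le m(s)\le s$ for every $s\in(r,t)$, because $\varphi(s)\ge0$. By~\eqref{eq:tail} and~\eqref{eq:mhr}, $\E[m(v)]\le\E[v]\le2r$, so values and virtual values are integrable.

\section{Deferred Revelation Auction}\label{sec:dra}

\begin{definition}[\cite{FW20}]
For a fine function $f\ge0$, the auction $\dra(f)$ runs as follows.
\begin{itemize}
\item \emph{First round.} Each buyer $i$ sends a commitment $c_i$ to a bid $b_i$. The seller sends every buyer the list of all entries $(c_j,D_j,j)$. Let $n_i$ be the length of the list that $i$ receives.
\item \emph{Second round.} The buyers reveal, and the seller forwards what they reveal to everyone.
\item \emph{Resolution.} The \emph{score} of an entry is the virtual value of its bid under its listed distribution.\footnote{Virtual values are ironed if the listed distribution is irregular. This will not matter, since we treat the scores of a buyer's competitors as arbitrary numbers.} Let $i^*$ be the revealed entry of highest score, with ties broken by index. If this score is positive, $i^*$ gets the item and pays $\varphi_{i^*}^{-1}(y)$, where $y$ is the maximum of $0$ and the other revealed scores. The owner of each concealed entry pays $i^*$ the fine $f(n_{i^*},D_{i^*})$.
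\end{itemize}
A truthful buyer commits to $b_i=v_i$ and reveals.
\end{definition}

A deviating seller may add, drop, or relabel entries, differently for each buyer. The seller may have some buyers reveal before composing the lists of others, and may decide what to conceal after seeing all bids. As in~\cite{FW20}, the seller cannot pass off buyer $i$'s own commitment to $i$ as a competitor's.

\begin{definition}[\cite{FW20}]
Consider the entries on buyer $i$'s list other than $i$'s own. The \emph{effective commitment} is $\beta_i=\varphi_i^{-1}(y)$, where $y$ is the maximum of $0$ and the scores of the bids these entries are tied to (untied entries are ignored). The \emph{effective reveal} $\gamma_i$ is defined in the same way from the entries revealed to $i$.
\end{definition}

The next observation unpacks the definitions. It is all that we use about deviations.

\begin{observation}\label{obs:view}
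Let $\varphi_i$ be strictly increasing and the buyers truthful. Under any safe, reasonable deviation, including honest execution:
\begin{enumerate}
\item[(a)] $r_i\le\gamma_i\le\beta_i$, and $\gamma_i=\beta_i$ if no entry is concealed from $i$.
\item[(b)] Buyer $i$ wins if $v_i>\gamma_i$ and loses if $v_i<\gamma_i$. Their utility is $(v_i-\gamma_i)^+$ plus the fines they receive.
\item[(c)] $\beta_i$ is independent of $v_i$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) holds because an entry can be revealed only to the bid it is tied to, and $\varphi_i^{-1}$ is monotone. Part (b) is the resolution rule applied to what $i$ sees, which a safe deviation must respect. For (c), buyer $i$ sends nothing but $c_i$ before receiving their list. So $\beta_i$ is determined by $c_i$, the other buyers' values and pads, and the seller's randomness. By perfect hiding, these are jointly independent of $v_i$.
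\end{proof}

We now state the main theorem, followed by its refinement.

\begin{theorem}[{\cite[Theorem 4.1]{FW20}}]\label{thm:mhr}
If every $D_i$ is MHR and $f(\cdot,D_i)=r(D_i)$, then $\dra(f)$ is optimal, strategyproof, and computationally credible.
\end{theorem}

\begin{theorem}\label{thm:exact}
Let every $D_i$ have a strictly increasing virtual value and a finite reserve. Let $\kappa(D_i)$ be the essential supremum of $m_i(t)$ over $t\in J_i$ with $t>r_i$.
\begin{enumerate}
\item[(a)] If $f(\cdot,D_i)\ge\kappa(D_i)$ for all $i$, then $\dra(f)$ is optimal, strategyproof, and computationally credible.
\item[(b)] If $n\ge2$, all $D_i$ equal $D_0$, and $f(n+1,D_0)<\kappa(D_0)$, then $\dra(f)$ is not computationally credible.
\end{enumerate}
\end{theorem}

\section{DRA is Credible for MHR Distributions}\label{sec:mhr}

Assume the hypotheses of Theorem~\ref{thm:mhr}. We first show that each buyer keeps their information rent.

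\begin{lemma}\label{lem:rent}
With truthful buyers, every safe, reasonable deviation satisfies $\E[u_i]\ge\E[m_i(v_i)\,x_i]$ for all $i$. Honest execution gives equality.
\end{lemma}

\begin{proof}
We drop the subscript $i$ and use Observation~\ref{obs:view} throughout. In every execution,
\begin{equation}\label{eq:key}
u\ \ge\ (v-\beta)^+ + r\,x\,I(v<\beta).
\end{equation}
The surplus $(v-\gamma)^+$ covers the first term, since $\gamma\le\beta$. The fines cover the second, since a winner with $v<\beta$ has $\gamma\le v<\beta$, so some entry was concealed. Taking expectations,
\[
\E[u]\ \ge\ \E\big[m(v)\,I(v\ge\beta)+r\,x\,I(v<\beta)\big]\ \ge\ \E[m(v)\,x].
\]
The first step applies~\eqref{eq:tail} with $p=\beta$, which is independent of $v$. The second uses $x\le1$ and~\eqref{eq:mhr}, as a winner has $v>r$ almost surely.

Under honest execution, $u=(v-\beta)^+$ and almost surely $x=I(v\ge\beta)$, so~\eqref{eq:tail} gives equality.
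\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
\emph{Credibility.} For every safe, reasonable deviation,
\begin{equation}\label{eq:rev}
\E[R]=\sum_i\E[v_ix_i-u_i]\ \le\ \E\Big[\sum_i\varphi_i(v_i)\,x_i\Big]\ \le\ \E\Big[\max_i\varphi_i(v_i)^+\Big].
\end{equation}
The first inequality is Lemma~\ref{lem:rent}, and the second holds because there is one item. Honest execution makes both equalities, so no such deviation improves on it.

The other two claims are standard, and we include their proofs for completeness.

\emph{Strategyproofness.} Suppose everyone but buyer $i$ is honest. Whatever $i$ does, they receive no fine, and they either lose or buy at a price $\beta_i$ fixed by the other values. Their utility is thus at most $(v_i-\beta_i)^+$, which truthful play attains.

\emph{Optimality} (the argument of~\cite{Mye81}). In any incentive compatible, individually rational auction, let $X(t)$ and $U(t)\ge0$ be buyer $i$'s winning probability and expected utility at value $t$. Incentive compatibility gives $U(t)\ge U(s)+(t-s)X(s)$ for all $s,t\in J_i$. So $X$ is non-decreasing, and summing over fine partitions gives $U(t)\ge\int_{\inf J_i}^tX(s)\,ds$. Hence $\E[u_i]\ge\int_{J_i}X(s)(1-F_i(s))\,ds=\E[m_i(v_i)x_i]$, and~\eqref{eq:rev} bounds this auction's revenue too.
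\end{proof}

Ferreira and Weinberg remark that their proof survives if the seller can derive entries for buyer $i$ from the other buyers' commitments. The same is true here. Observation~\ref{obs:view} needs only that each entry can be revealed to at most one bid, and that the resulting scores are jointly independent of $v_i$.

\section{Extensions and Limitations: The Exact Fine}\label{sec:exact}

Beyond monotonicity of $\varphi$, the proof used MHR only to know that the fine is at least $m$ above the reserve. This condition is also necessary. The deviation below is the one in~\cite[Section 7.1]{FW20}, except that the fake bid exceeds the honest price by a small $\delta$ rather than by the fine.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For (a), each $\kappa(D_i)$ is finite, and~\eqref{eq:tail} gives $\E[v_i]\le r_i+\kappa(D_i)$. Repeat Section~\ref{sec:mhr} with the coefficient $r$ in~\eqref{eq:key} replaced by $\kappa(D_i)$, and with the definition of $\kappa$ in place of~\eqref{eq:mhr}.

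For (b), let $k=f(n+1,D_0)$ and
\[
g_\delta(t)=\delta\,\big(1-F(t+\delta)\big)-k\,\big(F(t+\delta)-F(t)\big).
\]
Since $k<\kappa(D_0)$, there is a point $t_0>r$ in $J$ at which $m(t_0)>k$ and the derivative of $F$ exists and equals the density. As $\delta\downarrow0$, we have $g_\delta(t_0)/\delta\to F'(t_0)(m(t_0)-k)>0$. Fix $\delta>0$ with $g_\delta(t_0)>0$. By continuity, $g_\delta>0$ on an open interval $A\subseteq J\cap(r,\infty)$ around $t_0$. In particular, $t+\delta\in J$ for all $t\in A$.

The seller collects all commitments, sends the honest list to buyers $2,\dots,n$, and has them reveal. Let $t=\max_{j\ge2}v_j$. If $t\in A$, the seller appends a fake bid $t+\delta$, labeled $D_0$, to buyer $1$'s list. The seller later conceals it exactly when buyer $1$ is the winner of the honest auction and $v_1\le t+\delta$. Everything else follows the rules. This deviation is reasonable. It is also safe, since buyers $2,\dots,n$ see the honest execution, and buyer $1$ sees a valid execution that they win exactly when they win the honest one.

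Given $t\in A$, revenue rises by $\delta$ if $v_1>t+\delta$, falls by $k$ if $t<v_1\le t+\delta$, and is unchanged if $v_1<t$. The expected gain is $g_\delta(t)>0$. As $\Pr[t\in A]>0$, the deviation is strictly profitable.
\end{proof}

We close with three cases, each for two or more i.i.d.\ buyers. For an MHR distribution with continuous density and $r\in J$, we have $\kappa=m(r)=r$, so the fine of Theorem~\ref{thm:mhr} is the smallest possible. For the Pareto distributions with $m(t)=(1-\alpha)t$ on $(1,\infty)$ and $\alpha\in(0,1)$, we have $\kappa=\infty$, which recovers the result of~\cite{FW20} that no fine suffices. For the non-MHR distribution with $m(t)=2-1/t$ on $(1,\infty)$, the reserve is $1$, and a constant fine gives credibility exactly when it is at least $2$.

\begin{thebibliography}{EFW22}

\bibitem[AL20]{AL20}
Mohammad Akbarpour and Shengwu Li.
\newblock Credible auctions: A trilemma.
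\newblock \emph{Econometrica}, 88(2):425--467, 2020.

\bibitem[CFK24]{CFK24}
Tarun Chitra, Matheus V.~X. Ferreira, and Kshitij Kulkarni.
\newblock Credible, optimal auctions via public broadcast.
\newblock In \emph{Advances in Financial Technologies (AFT)}, 2024. arXiv:2301.12532.

\bibitem[EFW22]{EFW22}
Meryem Essaidi, Matheus V.~X. Ferreira, and S.~Matthew Weinberg.
\newblock Credible, strategyproof, optimal, and bounded expected-round single-item auctions for all distributions.
\newblock In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2022. arXiv:2205.14758.

\bibitem[FW20]{FW20}
Matheus V.~X. Ferreira and S.~Matthew Weinberg.
\newblock Credible, truthful, and two-round (optimal) auctions via cryptographic commitments.
\newblock In \emph{ACM Conference on Economics and Computation (EC)}, 2020. arXiv:2004.01598.

\bibitem[GZ25]{GZ25}
Aadityan Ganesh and Qianfan Zhang.
\newblock Truthful, credible, and optimal auctions for matroids via blockchains and commitments.
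\newblock arXiv:2507.04592, 2025.

\bibitem[HR08]{HR08}
Jason~D. Hartline and Tim Roughgarden.
\newblock Optimal mechanism design and money burning.
\newblock In \emph{ACM Symposium on Theory of Computing (STOC)}, 2008.

\bibitem[Mye81]{Mye81}
Roger~B. Myerson.
\newblock Optimal auction design.
\newblock \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\end{document}
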